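# A short proof of the dimension formula for monopoles on asymptotically conic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kottke computed the virtual dimensions of the moduli spaces of framed and unframed SU(2) monopoles on an asymptotically conic 3-manifold, using his index theorem for Callias-type operators with degenerate potentials. We prove the result directly. Modulo compact operators, two copies of the deformation operator can be cut and reglued into a self-adjoint operator on a closed manifold and an explicit operator on a cylinder. The index of the latter is found by separation of variables. No pseudodifferential calculus is used, and the only index theorem needed is Riemann–Roch for surfaces.

## 1. The theorem

### Setting

Let $X$ be a compact oriented 3-manifold with interior $M$, boundary $\Sigma$ and boundary defining function $x$. Put $r=1/x$ and $t=\log r$. Let $g$ be a metric on $M$, and let $(A,\Phi)$ solve the Bogomolny equation $*_gF_A=d_A\Phi$ on an SU(2)-bundle $P$. We assume that, for some $0<\epsilon\le1$,

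$$
\hat g:=r^{-2}g=dt^2+h+O(r^{-\epsilon}),\qquad A=A_\infty+O(r^{-\epsilon}),\qquad \Phi=\Phi_\infty+O(r^{-\epsilon}), \tag{1}
$$

where $h,A_\infty,\Phi_\infty$ are pulled back from $\Sigma$ and $\Phi_\infty$ is nowhere zero. Throughout, $O(\cdot)$ bounds a quantity and all its derivatives, measured with $dt^2+h$ and $A_\infty$. The scattering metrics and bounded polyhomogeneous monopoles of positive mass considered in [K1] satisfy (1).

Let $\pm im$, $m>0$, be the eigenvalues of $\Phi_\infty$, and let $K\to\Sigma$ be the $+im$ eigenbundle. Orient $\Sigma$ by the outward normal. The total charge is $k=-\deg K$, summed over the components of $\Sigma$. This is the number $\int c_1(K)$ of [K1], where $\Sigma$ is oriented by the inward normal $x^2\partial_x$.

Near infinity $\operatorname{ad}P=\mathfrak g_0\oplus\mathfrak g_1$, with $\mathfrak g_0=\mathbb R\Phi$ and $\mathfrak g_1=\Phi^\perp$. Write $u=u_0+u_1$ accordingly. For integers $s,l\ge0$, the hybrid space $\mathcal H^{p,q,s,l}$ of [K2] consists of the $\operatorname{ad}P$-valued forms with $s+l$ derivatives locally in $L^2$ such that, near infinity,

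$$
r^p(r\nabla)^ju_0\in L^2(g)\quad(j\le s+l),\qquad r^q(r\nabla)^i\nabla^ju_1\in L^2(g)\quad(i\le s,\ j\le l).
$$

(See also the remark at the end of §4.) The deformation complex is

$$
\mathcal H^{\gamma-1,\gamma+1,s,2}(\Lambda^0)\xrightarrow{D_1}\mathcal H^{\gamma,\gamma+1,s,1}(\Lambda^1\oplus\Lambda^0)\xrightarrow{D_2}\mathcal H^{\gamma+1,\gamma+1,s,0}(\Lambda^1), \tag{2}
$$

$$
D_1\xi=(-d_A\xi,-[\Phi,\xi]),\qquad D_2(a,\phi)=*_gd_Aa-d_A\phi+[\Phi,a].
$$

It is a complex because $D_2D_1\xi=[d_A\Phi-*_gF_A,\xi]=0$. Denote its cohomology groups by $H^0,H^1,H^2$.

The weighted adjoint of $D_1$ is $D_1'=\rho D_1^*\rho^{-1}$. Here $\rho$ is a positive symmetric endomorphism of $\operatorname{ad}P$ which near infinity equals $x^{2\gamma}$ on $\mathfrak g_0$ and $x^{2\gamma+2}$ on $\mathfrak g_1$.

Write $b^i=b^i(\Sigma)$ and $\alpha=\gamma+\frac12$. Let $\Delta$ be the Laplacian on functions on $(\Sigma,h)$, and let $n(\alpha)$ count, with multiplicity, its eigenvalues $\nu$ with $0<\nu<\alpha(\alpha+1)$.

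**Theorem.** *Suppose that $\alpha(\alpha+1)$ is not an eigenvalue of $\Delta$. Then, for every $s\ge0$, the complex (2) has finite-dimensional cohomology, the operator*

$$D_2+D_1':\mathcal H^{\gamma,\gamma+1,s,1}\to\mathcal H^{\gamma+1,\gamma+1,s,0}$$

*is Fredholm, and*

$$
\dim H^1-\dim H^0-\dim H^2=\operatorname{ind}(D_2+D_1')=
\begin{cases}
4k-\frac12b^1-n(\alpha),&\alpha>0,\\
4k+\frac12b^1-b^0,&-1<\alpha<0,\\
4k+\frac12b^1+n(\alpha),&\alpha<-1.
\end{cases}
$$

Let $\nu_1$ be the least positive eigenvalue of $\Delta$ and put $\lambda_1=\sqrt{\nu_1+1/4}-1/2$, so that $\lambda_1(\lambda_1+1)=\nu_1$. The main theorem of [K1] consists of the following two cases:

- For $\gamma\in(-\frac12,-\frac12+\lambda_1)$, the framed virtual dimension is $4k-\frac12b^1$.
- For $\gamma\in(-\frac32,-\frac12)$, the unframed virtual dimension is $4k+\frac12b^1-b^0$.

### Previous work and what is new

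The count on $\mathbb R^3$ is due to Weinberg [W] and Taubes [T]. Braam [Br] treated conformally compact manifolds, and Foscolo [Fo] treated periodic monopoles by excision.

For asymptotically conic manifolds, the only proof I know is Kottke's [K1]. It rests on the index theorem of [K2], whose framework is also used in later work such as [Men]. That theorem is proved using the b- and scattering pseudodifferential calculi. A third, "transition" calculus then controls a deformation to the setting of the classical Callias theorem [C]. Finally, [K1] follows the indicial roots as they move with $\gamma$ and applies Melrose's relative index theorem [Mel].

The contribution of this paper is a proof that uses none of these tools. It treats all weights at once and needs no asymptotic expansions. The formula outside Kottke's two intervals is a by-product, which could also be extracted from [K1, K2]. We use only the following textbook facts:

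- Interior elliptic estimates and regularity, Rellich's lemma, and the spectral and Hodge theorems on closed manifolds.
- Invariance of the Fredholm index under compact perturbations and along norm-continuous paths of Fredholm operators.
- Riemann–Roch: on a line bundle of degree $d$ over $\Sigma$, $\operatorname{ind}_{\mathbb C}\bar\partial=d+\frac12\chi(\Sigma)$.

The individual devices are classical. Cutting and pasting was applied to nondegenerate Callias operators by Anghel [A], Råde [R] and Bunke [Bu], and the rotation in §5 is the usual proof of excision (compare [Bu]). The double of a Dirac operator is as in [BW]. The count in §6 is the finite-dimensional case of "index equals spectral flow" [RS].

## 2. Passing to a cylindrical end

From now on $*$, adjoints and the Sobolev spaces $L^2_j$ refer to $\hat g$. The Bogomolny equation reads $d_A\Phi=r^{-1}{*F_A}$. Hence $\Phi_\infty$ is $A_\infty$-parallel.

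### The splitting is parallel to infinite order

Put $\sigma=\Phi/|\Phi|$ near infinity. Bracketing the Bogomolny equation with $\sigma$ gives

$$
|\Phi|\,[d_A\sigma,\sigma]=r^{-1}*d_A(d_A\sigma).
$$

Now $d_A\sigma$ takes values in $\mathfrak g_1$, where $\operatorname{ad}\sigma$ is invertible. So $d_A\sigma=O(r^{-j})$ implies $d_A\sigma=O(r^{-j-1})$, and therefore $d_A\sigma=O(r^{-\infty})$. (This is a weak form of the transverse decay in [JT, Fa].)

Apply the gauge transformation $1+O(r^{-\epsilon})$ that rotates $\sigma$ to its limit along the shortest arc. Then $\sigma$, $\mathfrak g_0$ and $\mathfrak g_1$ are independent of $t$ and $A_\infty$-parallel. Since $d_A\sigma=[A-A_\infty,\sigma]$,

$$
\text{the $\mathfrak g_1$-component of $A-A_\infty$ is $O(r^{-\infty})$.} \tag{3}
$$

After changing $x$ on a compact subset of $M$, we may assume that the end on which all this holds is $(-2,\infty)_t\times\Sigma$.

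### Removing the weights

Put $w=(r^{2\gamma}\rho)^{-1/2}$. Near infinity, $w=1$ on $\mathfrak g_0$ and $w=r$ on $\mathfrak g_1$. Define

$$
W^{s,l}=\{u: w^ju\in L^2_{s+l-j}\text{ for }0\le j\le l\}.
$$

Smooth compactly supported sections are dense in these spaces.

We have $\mathrm{vol}_g=r^3\mathrm{vol}_{\hat g}$, and $|a|_g=r^{-1}|a|_{\hat g}$ for 1-forms. So the maps

$$
\xi\mapsto r^\alpha\xi,\qquad(a,\phi)\mapsto(r^\alpha a,r^{\alpha+1}\phi),\qquad\eta\mapsto r^{\alpha+1}\eta
$$

identify (2) with $W^{s,2}\xrightarrow{d_1}W^{s,1}\xrightarrow{d_2}W^{s,0}$, where

$$
\begin{aligned}
d_1\xi&=(-d_A\xi+\alpha\xi\,dt,\ -r[\Phi,\xi]),\\
d_2(a,\phi)&=*(d_Aa-\alpha\,dt\wedge a)-d_A\phi+(\alpha+1)\phi\,dt+r[\Phi,a].
\end{aligned}
$$

Identify the target of $D_1'$ with $W^{s,0}$ by multiplying by $r^{\alpha+2}$. Then $x^{2\gamma}D_1^*x^{-2\gamma}$, with the adjoint taken for $g$, becomes $d_1^*$. Hence $D_1'$ becomes $w^{-2}d_1^*w^2$.

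On $E=(\Lambda^1\oplus\Lambda^0)\otimes\operatorname{ad}P$ put

$$
Q=(d_2,d_1^*),\qquad Q'=(d_2,w^{-2}d_1^*w^2).
$$

Thus $Q'$ is the operator in the theorem. Also $Q=\mathcal D+Z+r\operatorname{ad}\Phi$, where

$$
\begin{aligned}
\mathcal D(a,\phi)&=(*d_Aa-d_A\phi,\ -d_A^*a),\\
Z(a,\phi)&=\big(-\alpha*(dt\wedge a)+(\alpha+1)\phi\,dt,\ \alpha\langle dt,a\rangle\big).
\end{aligned}
$$

For any metric and connection, $\mathcal D$ is elliptic and formally self-adjoint.

### The model on the end

On the end, $E=E_0\oplus E_1$ according to $\mathfrak g_0\oplus\mathfrak g_1$. Write $a=f\,dt+\beta$ with $\beta$ tangential. Let $d$ and $\star$ denote $d_{A_\infty}$ and the Hodge star on $\Sigma$. For the product data $(dt^2+h,A_\infty)$,

$$
\mathcal D(f,\beta,\phi)=\big(\star d\beta-\dot\phi,\ \star(\dot\beta-df)-d\phi,\ \dot f-d^*\beta\big).
$$

That is, $\mathcal D=J(\partial_t+B)$ with

$$
J(f,\beta,\phi)=(-\phi,\star\beta,f),\qquad B(f,\beta,\phi)=(-d^*\beta,\ -df+\star d\phi,\ -{\star d\beta}).
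$$

If we identify $(f,\beta,\phi)$ with the form $f+\beta+\star\phi$, then $B=-(d+d^*)$. The map $J$ is orthogonal, $J^2=-1$, and $JB=-BJ$.

Define symmetric bundle maps

$$
N=\operatorname{diag}(\alpha,-\alpha,-\alpha-1)\text{ on }E_0,\qquad N=0\text{ on }E_1,\qquad\Gamma=-J\operatorname{ad}\Phi_\infty.
$$

For the product metric, $Z=JN$ on $E_0$. The map $\Gamma$ vanishes on $E_0$, is invertible on $E_1$, commutes with $J$, and anticommutes with $B$.

Fix finitely many vector fields spanning $TM$ and independent of $t$ near infinity. Let $\nabla_i$ be the derivatives along them, for a connection on $E$ that is the product connection near infinity. Call a first-order elliptic operator on $E$ **admissible** if near infinity it has the form

$$
J(\partial_t+B+N+r\Gamma)+R_0w+\sum_iR_i\nabla_i, \tag{4}
$$

where the bundle maps $R_0,R_i$ are $O(r^{-\epsilon})$ and their off-diagonal blocks are $O(r^{-\infty})$. We also allow $(N,\Gamma)$ to be replaced by $(JNJ,-\Gamma)$. The class is then closed under formal adjoints.

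By (1) and (3), $Q$ is admissible. Indeed, $Z|_{E_1}=r^{-1}Zw|_{E_1}$ and $r\operatorname{ad}(\Phi-\Phi_\infty)=\operatorname{ad}(\Phi-\Phi_\infty)\,w$ can both be put into $R_0w$.

The difference $Q'-Q$ is a bundle map whose $E_1\to E_1$ block is $O(1)$ and whose other blocks are $O(r^{-\infty})$. So $Q'$ is admissible too, with the same $N$ and $\Gamma$.

## 3. Two signatures

The signature of a symmetric matrix is the number of positive eigenvalues minus the number of negative ones. All dimensions are real unless stated otherwise.

**Lemma 1.**

(a) *On $E_0$, the operator $B+N$ is invertible and preserves the eigenspaces of $B^2$. The sum of its signatures on these eigenspaces is $-b^1-2n(\alpha)$ if $\alpha>0$, is $b^1-2b^0$ if $-1<\alpha<0$, and is $b^1+2n(\alpha)$ if $\alpha<-1$.*

(b) *The signature of $\Gamma$ on $\ker(B|_{E_1})$ is $8k$.*

*Proof.* (a) The parallel section $\sigma$ trivialises $\mathfrak g_0$, so $B^2$ is the ordinary Hodge Laplacian. On harmonic forms, $B+N$ has the nonzero eigenvalues $\alpha,-\alpha,-\alpha-1$, with multiplicities $b^0,b^1,b^0$. These contribute $-b^1$, $b^1-2b^0$ and $b^1$ in the three cases.

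By the Hodge decomposition, the eigenspace for $\nu>0$ is the orthogonal sum of the planes $\operatorname{span}(f,df)$ and $\operatorname{span}(d^*{\star f},\star f)$, where $f$ runs through an orthonormal basis of $\nu$-eigenfunctions. On these planes $B+N$ has the matrices

$$
\begin{pmatrix}\alpha&-\sqrt\nu\\-\sqrt\nu&-\alpha\end{pmatrix},\qquad
\begin{pmatrix}-\alpha&-\sqrt\nu\\-\sqrt\nu&-\alpha-1\end{pmatrix}.
$$

The first has negative determinant, so its signature is $0$. The second has determinant $\alpha(\alpha+1)-\nu\ne0$. Its signature is $0$ if $\nu>\alpha(\alpha+1)$, and $-2\operatorname{sgn}\alpha$ otherwise.

(b) The complex structure $i=\operatorname{ad}\Phi_\infty/2m$ identifies $\mathfrak g_1$ with $\operatorname{Hom}(K^{-1},K)=K^2$, which has degree $-2k$. Then $\Gamma=-2m\,iJ$.

The positive eigenbundle of $\Gamma$ consists of the triples $(f,\beta,-if)$ with $\beta$ of type $(0,1)$. On such a triple,

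$$
B(f,\beta,-if)=-(\bar\partial^*\beta,\ 2\partial f,\ i\bar\partial^*\beta).
$$

So the positive part of $\ker B$ is $\ker\partial\oplus\ker\bar\partial^*$. In the same way, the negative part is $\ker\bar\partial\oplus\ker\partial^*$. The operator $\partial$ on $K^2$ is complex conjugate to $\bar\partial$ on $K^{-2}$. Riemann–Roch therefore gives the complex signature

$$
\operatorname{ind}_{\mathbb C}\partial-\operatorname{ind}_{\mathbb C}\bar\partial=2k-(-2k)=4k.
$$

The real signature is twice this. ∎

## 4. The Fredholm property

Unless a domain is specified, $\ker$ means the kernel in $L^2$.

**Lemma 2.** *Let $G$ be admissible and let $s,l\ge0$.*

(a) *If $u\in L^2$ and $Gu\in W^{s,l}$, then $u\in W^{s,l+1}$.*

(b) *The spaces $\ker G$ and $\ker G^*$ are finite-dimensional, and there is an $L^2$-orthogonal decomposition $W^{s,l}=\ker G^*\oplus G(W^{s,l+1})$.*

*Thus $G:W^{s,l+1}\to W^{s,l}$ is Fredholm, and its index $\dim\ker G-\dim\ker G^*$ is independent of $s$ and $l$.*

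*Proof.* Let $u$ be smooth and compactly supported in $\{t>t_0\}$. Integrating by parts in the product metric and using $B\Gamma=-\Gamma B$ gives

$$
\|(\partial_t+B+N+r\Gamma)u\|^2=\|\dot u\|^2+\|(B+N)u_0\|^2+\|Bu_1\|^2+\|r\Gamma u_1\|^2-\langle r\Gamma u_1,u_1\rangle.
$$

For large $t_0$, the last term is absorbed by the one before it. Since $B$ is elliptic and $B+N$ is invertible on $E_0$, the right side is at least $c\|u\|^2_{W^{0,1}}$, with $c>0$ independent of $t_0$. The same holds for $(JNJ,-\Gamma)$, because $B+JNJ=J(B+N)J$.

The remainder in (4) has norm at most a constant times $e^{-\epsilon t_0}\|u\|_{W^{0,1}}$, so it too is absorbed for large $t_0$. A cutoff and the interior elliptic estimate now give a compact set $\Omega\subset M$ such that

$$
\|u\|_{W^{0,1}}\lesssim\|Gu\|_{L^2}+\|u\|_{L^2(\Omega)}\qquad\text{for all }u\in W^{0,1}. \tag{5}
$$

(a) First let $s=l=0$. By local regularity we may apply (5) to $\chi(t-j)u$, where $\chi$ is a fixed cutoff equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The commutators $[G,\chi(t-j)]$ are uniformly bounded bundle maps. Letting $j\to\infty$ gives $u\in W^{0,1}$.

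For the induction, the Leibniz rule gives

$$
u\in W^{s+1,l}\iff u,\nabla_iu\in W^{s,l},\qquad u\in W^{s,l+1}\iff u,\nabla_iu,wu\in W^{s,l}. \tag{6}
$$

Let $T$ be $\nabla_i$ or $w$. By (4), both $G$ and $[G,T]$ are combinations of the $\nabla_j$ and $w$, with coefficients that are $O(1)$ and have off-diagonal blocks $O(r^{-\infty})$. Hence both map $W^{s,l+1}$ boundedly to $W^{s,l}$.

Assume (a) for $(s,l)$, and suppose that $u\in L^2$ and $Gu,\,TGu\in W^{s,l}$. Then $u\in W^{s,l+1}$, so $Tu\in L^2$ and

$$
G(Tu)=TGu+[G,T]u\in W^{s,l}.
$$

Therefore $Tu\in W^{s,l+1}$. By (6), this proves (a) for $(s+1,l)$ and for $(s,l+1)$.

(b) By (5) and Rellich's lemma, $G:W^{0,1}\to L^2$ has finite-dimensional kernel and closed range. The same is true of $G^*$. By (a), $\ker G$ and $\ker G^*$ lie in every $W^{s,l}$, so both are finite-dimensional.

The orthogonal complement of the range of $G$ is $\ker G^*$. Thus each element of $W^{s,l}$ is $v+Gu$ with $v\in\ker G^*$ and $u\in W^{0,1}$. By (a), $u\in W^{s,l+1}$. ∎

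**Corollary 3.** *The complex (2) has finite-dimensional cohomology, and $\dim H^1-\dim H^0-\dim H^2=\operatorname{ind}Q$.*

*Proof.* Integration by parts is valid on $W^{0,1}$, by density. We have $Q^*(\eta,\xi)=d_2^*\eta+d_1\xi$, and the two terms are orthogonal because $d_2d_1=0$. So $\ker Q^*=\ker d_2^*\oplus\ker d_1$. By Lemma 2(a), $H^0=\ker d_1$.

Lemma 2(b) for $Q^*$ gives

$$
W^{s,1}=\ker Q\oplus d_1W^{s,2}\oplus d_2^*W^{s,2}.
$$

The map $d_2$ kills the first two summands. It is injective on the third, since $\langle d_2d_2^*\eta,\eta\rangle=\|d_2^*\eta\|^2$. Hence $H^1\cong\ker Q$.

The 1-form component of Lemma 2(b) for $Q$ gives $W^{s,0}=\ker d_2^*\oplus d_2W^{s,1}$. Hence $H^2\cong\ker d_2^*$. ∎

**Remark on the spaces.** We have used the spaces of [K2], on which the proof in [K1] takes place. The norm displayed in [K1, §2.3] omits the factor $r$ from $l$ of the derivatives of $u_0$ and from all derivatives of $u_1$. The first omission is a misprint, since it would make $D_2$ unbounded. The second is harmless. To adopt it, replace $\nabla_i$ by $w^{-1}\nabla_i$ in the first equivalence of (6) and in the induction on $s$. The argument still applies to $Q$, $Q'$ and their adjoints, because their principal symbols commute with $w$. The kernels and the cohomology are unchanged.

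## 5. Doubling

Let $\theta$ be a smooth function of $t$ on the end, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$, extended by zero to $M$. Each of $Q$ and $Q'$ is $\mathcal D$ plus a bundle map. Deform this bundle map linearly to $\theta J(N+r\Gamma)$. At the same time, deform $(\hat g,A)$ linearly to data equal to $(dt^2+h,A_\infty)$ on $(-1,\infty)\times\Sigma$.

This gives a norm-continuous path of admissible operators $W^{0,1}\to L^2$. By Lemma 2,

$$
\operatorname{ind}Q=\operatorname{ind}Q'=\operatorname{ind}Q_0,
$$

where $Q_0$ is the common endpoint. It has two properties:

- On $M_-=M\setminus([1,\infty)\times\Sigma)$ it is formally self-adjoint.
- On $M_+=(-1,\infty)\times\Sigma$ it equals $J(\partial_t+S(t))$, where $S(t)=B+\theta(t)(N+e^t\Gamma)$.

Since $JBJ=B$, we can extend $S$ smoothly to all $t\in\mathbb R$ by

$$
S(-t)=JS(t)J. \tag{7}
$$

Let $C=\partial_t+S(t)$ on $\mathbb R\times\Sigma$. We regard it as an operator $W^{0,1}\to L^2$, with $w=e^{|t|}$ on $E_1$ for large $|t|$.

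**Lemma 4.** *The operator $C$ is Fredholm, and $\operatorname{ind}C=2\operatorname{ind}Q_0$.*

*Proof.* On the collar $M_-\cap M_+=(-1,1)\times\Sigma$ define the isometry $(\kappa u)(t)=Ju(-t)$. Since $JB=-BJ$, we have $Q_0\kappa=-\kappa Q_0$ there. So if two copies of $M_-$, or two copies of $M_+$, are glued along the collar by $\kappa$, then $Q_0$ on the first copy matches $-Q_0$ on the second.

Two copies of $M_-$ give a closed manifold with a formally self-adjoint elliptic operator $\widetilde Q$, whose index is $0$. Two copies of $M_+$ give $\mathbb R\times\Sigma$, and by (7) the operator there is $JC$.

Choose a smooth function $\vartheta(t)$ equal to $0$ for $t\le-\frac12$ and to $\pi/2$ for $t\ge\frac12$. For sections $u,v$ on $M$, define on the collar

$$
U(u,v)=(\cos\vartheta\;u+\sin\vartheta\;\kappa v,\ \ \sin\vartheta\;u-\cos\vartheta\;\kappa v).
$$

This equals $(u,-\kappa v)$ near $t=-1$ and $(\kappa v,u)$ near $t=1$. The first component therefore extends, by $u$ and $v$, to the closed manifold. The second extends, by $u$ and $-v$, to the cylinder.

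The coefficient matrix is orthogonal, so $U$ is an isomorphism both on $L^2$ and on $W^{0,1}$. In the difference

$$
(\widetilde Q\oplus JC)\,U-U\,(Q_0\oplus-Q_0)
$$

only the terms in which $\vartheta$ is differentiated survive. They have order zero and compact support, so they are compact from $W^{0,1}$ to $L^2$. Hence $C$ is Fredholm, and $0+\operatorname{ind}C=2\operatorname{ind}Q_0$. ∎

## 6. Counting solutions on the cylinder

The ends of the cylinder are copies of those of $M$, so the proof of Lemma 2 applies to $JC$. Thus $\operatorname{ind}C=\dim\ker C-\dim\ker C^*$, where $C^*=-\partial_t+S(t)$.

Decompose $L^2(\Sigma;E_0)$ and $L^2(\Sigma;E_1)$ into eigenspaces $V$ of $B^2$. Each $V$ is finite-dimensional and is preserved by $J$, $B$, $N$ and $\Gamma$. The two kernels split accordingly, and only finitely many summands are nonzero. So for each $V$ we must count the solutions in $L^2(\mathbb R;V)$ of

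$$
\dot u=-S(t)u\qquad\text{and}\qquad\dot v=S(t)v.
$$

**Case 1: $V$ belongs to $E_1$ and has eigenvalue $\nu>0$.** Here $S(t)-B$ is a multiple of $\Gamma$, and $B\Gamma$ is skew. Therefore

$$
\tfrac{d}{dt}\langle Bu,u\rangle=-2\nu|u|^2,\qquad\tfrac{d}{dt}\langle Bv,v\rangle=2\nu|v|^2.
$$

An integrable monotone function on $\mathbb R$ is zero. So $u=v=0$, and $V$ contributes nothing.

**Case 2: all other $V$.** For $t\ge2$, the restriction of $S(t)$ to $V$ is $S_V$ or $e^tS_V$, for a constant invertible symmetric matrix $S_V$. Namely, $S_V=B+N$ if $V$ belongs to $E_0$, and $S_V=\Gamma$ if $V=\ker(B|_{E_1})$.

Let $V_\pm\subset V$ be the space of initial values $u(0)$ of the solutions that are square-integrable near $\pm\infty$. A solution $u$ is square-integrable near $+\infty$ exactly when $u(2)$ lies in the positive spectral subspace of $S_V$. So $\dim V_+$ is the number of positive eigenvalues of $S_V$. By (7), $u(t)\mapsto Ju(-t)$ preserves solutions, so $V_-=JV_+$.

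A solution $v$ is square-integrable near $+\infty$ exactly when $v(2)$ lies in the negative spectral subspace of $S_V$. Since $\langle u,v\rangle$ is constant in $t$, this means $v(0)\perp V_+$. By reflection, the condition near $-\infty$ is $v(0)\perp V_-$. The contribution of $V$ to the index is therefore

$$
\dim(V_+\cap V_-)-\dim(V_++V_-)^\perp=2\dim V_+-\dim V=\operatorname{sign}S_V.
$$

Summing over $V$ and using Lemma 4,

$$
2\operatorname{ind}Q=2\operatorname{ind}Q'=\operatorname{sign}\big(\Gamma|_{\ker(B|_{E_1})}\big)+\sum_{V\subset L^2(\Sigma;E_0)}\operatorname{sign}\big((B+N)|_V\big).
$$

By Lemma 1, the right side is twice the number stated in the theorem. Together with Lemma 2 and Corollary 3, this proves the theorem. ∎
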